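\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\LL}{{\mathscr L}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}

\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Slopes along geodesics and tangent norms]
{Slopes along geodesics and the shape of tangent norms in metric measure spaces}
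\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of Ambrosio and Rajala on when the slope of a Lipschitz
function can be measured along geodesics. The slope along geodesics is an upper
gradient in every doubling geodesic space with non-branching tangents, in
particular in every $RCD(K,N)$ space. In spaces with a doubling measure and a
Poincar\'e inequality we bound it from below in terms of the faces of the tangent
norm, and we show that generic conformal metrics attain the bound. For each of
the two parts of the question, this determines exactly which tangent norms force
a positive answer.
\end{abstract}

\maketitle

\section{Introduction}

First order calculus in metric spaces is built on the restriction of functions to
curves. In the theory of upper gradients of Heinonen and Koskela \cite{HK} all
rectifiable curves are used, whereas in optimal transportation mass moves only
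along geodesics. It is therefore natural to ask how much of the gradient of a
function can be seen by geodesics.

In their work on Brenier's theorem in metric measure spaces, Ambrosio and Rajala
\cite{AR} introduced the \emph{lower ascending slope along geodesics}
\begin{equation}\label{eq:slope}
 |\nabla_g^+f|(x)=\sup_\gamma\,\liminf_{s\downarrow0}
 \frac{[f(\gamma_s)-f(x)]^+}{d(\gamma_s,x)},
\end{equation}
where $\gamma$ runs over the nonconstant length minimizing curves with
$\gamma_0=x$. Letting $\gamma$ run over all absolutely continuous curves defines
$|\nabla_c^+f|$, and
\begin{equation}\label{eq:chain}
 |\nabla_g^+f|(x)\le|\nabla_c^+f|(x)\le
 |\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.
\end{equation}
They constructed a branching, non-doubling space in which $|\nabla_g^+f|$ misses
the variation of $f$ along a curve. They then asked \cite[Question~3.6]{AR} for
conditions on a geodesic metric measure space $(X,d,m)$ under which every
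Lipschitz function $f$ has the following properties:
\begin{itemize}
 \item[(i)] $|\nabla_g^+f|=|\nabla_c^+f|$ $m$-a.e. in $X$;
 \item[(ii)] $|\nabla_g^+f|$ is an upper gradient of $f$.
\end{itemize}
They also observed that (ii) implies (i) in PI spaces, that is, when $m$ is
doubling and a Poincar\'e inequality holds.

By the work of Cheeger \cite{Ch} and of Cheeger, Kleiner and Schioppa \cite{CKS},
through almost every point of a PI space there pass curves with a dense set of
velocities, and these blow up to geodesic lines in the tangent spaces; see also
Cavalletti and Rajala \cite{CR}. But a geodesic of a tangent space need not come
from a geodesic of $X$. Even for a $C^1$ Riemannian metric there may be no
minimizing curve with a prescribed initial direction, as an example of Hartman and
Wintner shows \cite{HW,SS}. Moreover, the $\liminf$ in \eqref{eq:slope} requires a
single geodesic to point the right way at all small scales.

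For property (ii) we show in Theorem~\ref{thm:ug} that no measure is needed: it
holds in every doubling geodesic space whose tangents are non-branching. This
covers all $RCD(K,N)$ spaces and all continuous Riemannian metrics.

Property (i) is governed by a finer feature of the tangent norm. Let $F(\ell)$ be
the face of the unit ball exposed by a covector $\ell$, and set
\begin{equation}\label{eq:Lambda}
 \Lambda(\omega)=\sup_{\ell\in\Ext}\ \min_{v\in F(\ell)}\omega(v),
\end{equation}
where $\Ext$ is the set of extreme points of the dual unit ball. In
Theorem~\ref{thm:PI} we prove that in every geodesic PI space
\begin{equation}\label{eq:lower}
 |\nabla_g^+f|(x)\ge[\Lambda_x(Df(x))]^+\qquad\text{for $m$-a.e. $x$},
\end{equation}
where $Df$ is Cheeger's differential and $\Lambda_x$ refers to the tangent norm at
$x$. For smooth norms and for strictly convex norms $\Lambda$ is the dual norm.
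Thus (i) holds, with no curvature or non-branching assumption, in all
infinitesimally Hilbertian geodesic PI spaces.

Our main result, Theorem~\ref{thm:generic}, says that both theorems are optimal
for every norm. If a norm on $\R^k$ is multiplied by a Baire generic continuous
factor, then equality holds in \eqref{eq:lower}, and (ii) fails unless the norm is
strictly convex. For instance, after a generic conformal change of the $\ell^1$
plane, the coordinate functions have zero slope along geodesics almost everywhere.
So doubling and a Poincar\'e inequality imply neither (i) nor (ii), and (i) does
not imply (ii). Corollary~\ref{cor:class} gives the resulting classification of
norms. A lower Ricci curvature bound, on the other hand, gives (i) whatever the
tangent norm is (Proposition~\ref{prop:MCP}).

In the last section we return to Kantorovich potentials and obtain the metric
Brenier theorem of \cite[Proposition~4.2]{AR} in these spaces without any
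hypothesis on the interpolating measures. All our results concern the way in which
geodesics leave their starting point. We do not prove a new existence theorem for
optimal maps, and we leave (ii) open for $CD(K,N)$ spaces with branching tangents.

\section{Tangent spaces and tangent norms}

Throughout, $(X,d)$ is a complete separable geodesic space with more than one
point, geodesics are length minimizing, and $d_p=d(\cdot,p)$. We write $\Geo(X)$
for the set of constant speed geodesics on $[0,1]$ and put $e_t(\gamma)=\gamma_t$.
A function $G\ge0$ is an \emph{upper gradient} of $f$ if
$|f(c_0)-f(c_l)|\le\int_0^lG(c_t)\,dt$ for every unit speed curve
$c\colon[0,l]\to X$. For Lipschitz $f$, the function $G=|\nabla_g^+f|$ is
universally measurable and satisfies this inequality when $c$ is a geodesic
\cite[Propositions~3.2 and 3.4]{AR}.

A \emph{tangent} of $X$ at $x$ is a complete pointed Gromov--Hausdorff limit of
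$(X,d/r_n,x)$ for some sequence $r_n\downarrow0$. A geodesic space is
\emph{non-branching} if two constant speed geodesics on $[0,1]$ that agree at time
$0$ and at some time in $(0,1)$ coincide. We use a version of this condition that
does not require tangents to exist.

\begin{definition}\label{def:inb}
 The space $X$ is \emph{infinitesimally non-branching} at $x$ if for every
 $\epsilon>0$ there is $\eta\in(0,1)$ such that, for $0<s<\eta$ and
 $w,y,z\in\overline B(x,s)$,
 \[
  \min\{d(w,y),d(w,z)\}\ge(2-\eta)s\quad\Longrightarrow\quad d(y,z)\le\epsilon s.
 \]
\end{definition}

\begin{lemma}\label{lem:inb}
 If $X$ is locally doubling and all its tangents at $x$ are non-branching, then $X$
 is infinitesimally non-branching at $x$.
\end{lemma}

\begin{proof}
 Otherwise Gromov's compactness theorem gives a tangent $(Y,o)$ and points
 $w,y,z\in\overline B(o,1)$ with $d(w,y)=d(w,z)=2$ and $y\ne z$. The space $Y$ is
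 geodesic, and the broken geodesics $woy$ and $woz$ are minimizing. They have the
 same initial point and the same midpoint, a contradiction.
\end{proof}

Next we turn to norms. Let $\|\cdot\|$ be a norm on $\R^k$ with dual norm
$\|\cdot\|_*$. For a covector $\ell\ne0$ put
\[
 F(\ell)=\{v\in\R^k:\ \|v\|=1,\ \ell(v)=\|\ell\|_*\},
\]
and define $\Lambda$ by \eqref{eq:Lambda}. The function $\Lambda$ is $1$-Lipschitz
for $\|\cdot\|_*$ and satisfies $\Lambda\le\|\cdot\|_*$.

\begin{definition}
 A norm has \emph{enough small faces} if $\Lambda(\omega)=\|\omega\|_*$ for every
 covector $\omega$.
\end{definition}

\begin{example}\label{ex:norms}
 A smooth norm has enough small faces, because every unit covector is extreme and
 we may take $\ell=\omega/\|\omega\|_*$. So does a strictly convex norm. Indeed, if
 $F(\omega)=\{v\}$, then the face $\{\ell:\|\ell\|_*=\ell(v)=1\}$ of the dual ball
 contains some $\ell\in\Ext$, and $F(\ell)=\{v\}$.

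 A polyhedral norm in dimension $k\ge2$ never has enough small faces. Here the sets
 $F(\ell)$, $\ell\in\Ext$, are the finitely many facets, so
 $\Lambda(\omega)<\|\omega\|_*$ whenever $\omega$ exposes a vertex. For the
 $\ell^1$ norm on $\R^2$ one finds $\Lambda(\omega)=\min\{|\omega_1|,|\omega_2|\}$.
\end{example}

We call $(X,d,m)$ a \emph{PI space} if $m$ is doubling and a weak
$(1,p)$-Poincar\'e inequality holds for some $p<\infty$. We need the following
facts from \cite[Section~4]{Ch}. The last one is Mazur's lemma applied in the
Sobolev space, which is reflexive by \cite[Theorem~4.48]{Ch}.

\begin{theorem}[Cheeger]\label{thm:Cheeger}
 A PI space is covered, up to a null set, by countably many Borel sets $U$, each
 with a Lipschitz map $\Phi\colon X\to\R^k$, $k=k(U)$, such that the following hold.
 \begin{itemize}
  \item[(a)] For a.e. $x\in U$ the formula
  $\|\omega\|_{*,x}=|\nabla(\omega\circ\Phi)|(x)$ defines a norm on $(\R^k)^*$.
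  \item[(b)] If $f$ is Lipschitz, then for a.e. $x\in U$ there is a unique covector
  $Df(x)$ with
  \[
   f(y)=f(x)+Df(x)\big(\Phi(y)-\Phi(x)\big)+o(d(x,y)).
  \]
  The differentials of two Lipschitz functions agree a.e. on the set where the
  functions agree.
  \item[(c)] If $1$-Lipschitz functions $f_n$ converge pointwise to $f$, then on
  every bounded part of $U$ a sequence of convex combinations of the $Df_n$
  converges a.e. to $Df$.
 \end{itemize}
\end{theorem}

In particular $|\nabla f|(x)=\|Df(x)\|_{*,x}$ a.e. The norm $\|\cdot\|_x$ on $\R^k$
dual to $\|\cdot\|_{*,x}$ is the \emph{tangent norm} at $x$, and $\Lambda_x$
denotes the corresponding function \eqref{eq:Lambda}.

\section{Lower bounds for the slope along geodesics}

The geodesics in this section are simply geodesics from $x$ to the points $p$ of a
countable dense set. Such a geodesic cannot be prescribed near $x$. It is
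nevertheless controlled at all small scales as soon as $d_p$ is differentiable at
$x$, even if only along one curve. The first proof combines the description of the
metric derivative by distance functions, due to Ambrosio \cite{Am}, with a
branching argument like the one in \cite[Theorem~4.3]{AR}.

\begin{theorem}\label{thm:ug}
 Suppose that $X$ is infinitesimally non-branching at every point outside an
 $\HH^1$-null set. Let $c\colon[0,l]\to X$ be a unit speed curve. Then for a.e. $t$
 and every $\epsilon>0$ there is a unit speed geodesic $\gamma$ with $\gamma_0=c_t$
 and
 \begin{equation}\label{eq:tangent}
  d(\gamma_s,c_{t+s})\le\epsilon s\qquad\text{for all small }s>0.
 \end{equation}
 Consequently $|\nabla_g^+f|$ is an upper gradient of every Lipschitz function $f$.
\end{theorem}

\begin{proof}
 Let $P\subset X$ be countable and dense. For a.e. $t$ all the functions
 $d_p\circ c$, $p\in P$, are differentiable at $t$, and we put
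 $H(t)=\sup_{p\in P}\big(-(d_p\circ c)'(t)\big)$. For $a<b$ we have
 $d_p(c_a)-d_p(c_b)\le\int_a^bH$. Letting $p\to c_b$ gives
 $d(c_a,c_b)\le\int_a^bH$, so $H\ge1$ a.e. Since $c$ has unit speed, the preimage
 under $c$ of an $\HH^1$-null set is null.

 Fix $t\in(0,l)$ such that $H(t)\ge1$ and $X$ is infinitesimally non-branching at
 $x=c_t$. Given $\epsilon$, take $\eta$ from Definition~\ref{def:inb} and $p\in P$
 with $(d_p\circ c)'(t)<-1+\eta/2$. Then $p\ne x$, as otherwise $t$ would be a
 minimum point of $d_p\circ c$. Let $\gamma$ be any unit speed geodesic from $x$ to
 $p$. For small $s>0$ the points $c_{t-s}$, $c_{t+s}$, $\gamma_s$ lie in
 $\overline B(x,s)$, and
 \begin{align*}
  d(c_{t-s},c_{t+s})&\ge d_p(c_{t-s})-d_p(c_{t+s})\ge(2-\eta)s,\\
  d(c_{t-s},\gamma_s)&\ge d_p(c_{t-s})-d_p(x)+s\ge(2-\eta)s.
 \end{align*}
 This proves \eqref{eq:tangent}.

 If $f$ is $L$-Lipschitz and $f\circ c$ is differentiable at $t$, then
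 \eqref{eq:tangent} gives $|\nabla_g^+f|(c_t)\ge(f\circ c)'(t)-L\epsilon$. We let
 $\epsilon\downarrow0$ and apply the same argument to the reversed curve. We obtain
 $|(f\circ c)'|\le|\nabla_g^+f|\circ c$ a.e., and it remains to integrate.
\end{proof}

\begin{corollary}\label{cor:RCD}
 The conclusions of Theorem~\ref{thm:ug} hold in every $RCD(K,N)$ space with
 $N<\infty$, and on every complete manifold with a continuous Finsler metric whose
 norms are strictly convex.
\end{corollary}

\begin{proof}
 These spaces are locally doubling. In the first case every tangent is an
 $RCD(0,N)$ space by scaling and stability \cite{GMS}, hence non-branching by
 Deng's theorem \cite[Theorem~1.3]{De}. In the second case every tangent is a
 strictly convex normed space. Now use Lemma~\ref{lem:inb}.
\end{proof}

Notice that the curve $c$ may lie entirely in the singular set. The theorem also
applies to Alexandrov spaces with curvature bounded below, of any dimension,
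because three comparison angles at $x$ add up to at most $2\pi$. In that setting
the a.e. differentiability of curves is known, see \cite{AKP}.

In a PI space $d_p$ is differentiable in all directions at almost every point, and
this allows us to dispense with non-branching. The next lemma is a one-sided form
of the result of \cite{CKS} that $\|v\|_x=\sup_p|Dd_p(x)(v)|$. Since the sign
matters for us, we include a proof.

\begin{lemma}\label{lem:ext}
 Let $(U,\Phi)$ be a chart of a PI space and let $P\subset X$ be countable and
 dense. For a.e. $x\in U$, every extreme point of the unit ball of
 $\|\cdot\|_{*,x}$ is in the closure of $\{-Dd_p(x):p\in P\}$.
\end{lemma}

\begin{proof}
 Write $P=\{p_1,p_2,\dots\}$ and let $K(x)$ be the closed convex hull of the
 covectors $Dd_p(x)$, $p\in P$. It is contained in the dual unit ball. A
 $1$-Lipschitz function $f$ is the pointwise limit of
 $f_n=\min_{i\le n}(f(p_i)+d_{p_i})$. By Theorem~\ref{thm:Cheeger}(b) we have
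 $Df_n(x)\in K(x)$ a.e., and then $Df(x)\in K(x)$ a.e. by (c).

 Let $\omega$ be a rational covector. The set $\{x\in U:\|\omega\|_{*,x}<1\}$ is
 covered by the closed sets
 \[
  E_n=\{x:\ |\omega(\Phi(y)-\Phi(x))|\le d(x,y)\text{ for all }y\in B(x,1/n)\}.
 \]
 On a subset of $E_n$ of diameter less than $1/n$, the function $\omega\circ\Phi$
 is $1$-Lipschitz, so it agrees there with a $1$-Lipschitz function on $X$. Hence
 $\omega\in K(x)$ for a.e. $x$ with $\|\omega\|_{*,x}<1$. It follows that $K(x)$ is
 the whole dual unit ball for a.e. $x$. This ball is symmetric, and the extreme
 points of the convex hull of a compact set belong to that set.
\end{proof}

\begin{theorem}\label{thm:PI}
 In a geodesic PI space, \eqref{eq:lower} holds for every Lipschitz function $f$.
 In particular, if almost every tangent norm has enough small faces, then
 \begin{equation}\label{eq:equal}
  |\nabla_g^+f|=|\nabla_c^+f|=|\nabla f|\qquad\text{$m$-a.e. in $X$.}
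 \end{equation}
\end{theorem}

\begin{proof}
 Let $x\in U\setminus P$ be a point as in Lemma~\ref{lem:ext} at which $f$ is
 differentiable. Since $m$ has no atoms, almost every point of $U$ is of this kind.
 Let $\ell$ be an extreme point of the dual unit ball. Choose $p_n\in P$ with
 $-Dd_{p_n}(x)\to\ell$, and a unit speed geodesic $\gamma^n$ from $x$ to $p_n$.

 For fixed $n$, choose $s_i\downarrow0$ along which $(f(\gamma^n_s)-f(x))/s$ tends
 to its lower limit and $(\Phi(\gamma^n_s)-\Phi(x))/s$ tends to some $v_n\in\R^k$.
 By the definition of $\|\cdot\|_{*,x}$ we have $\omega(v_n)\le\|\omega\|_{*,x}$
 for all $\omega$. Using the differentiability of $d_{p_n}$ and of $f$, we get
 \[
  \|v_n\|_x\le1,\qquad-Dd_{p_n}(x)(v_n)=1,\qquad|\nabla_g^+f|(x)\ge Df(x)(v_n).
 \]
 Every limit point of $(v_n)$ therefore lies in $F(\ell)$, and
 $|\nabla_g^+f|(x)\ge\min_{F(\ell)}Df(x)$. Taking the supremum over $\ell$ gives
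 \eqref{eq:lower}, and \eqref{eq:equal} follows from \eqref{eq:chain}.
\end{proof}

By Example~\ref{ex:norms}, the identities \eqref{eq:equal} hold if almost every
tangent norm is smooth or strictly convex. This includes Carnot groups with
sub-Riemannian metrics, and also spaces of analytic dimension one such as Laakso's,
in which geodesics branch at every scale.

Large faces do no harm when geodesics do not concentrate mass. Consider the
following property: for every $\tau<1$ there is $C_\tau$ such that, for every
$p\in X$ and every Borel set $A\subset B(p,1)$ with $m(A)>0$, some probability
measure $\pi$ on $\Geo(X)$ is concentrated on geodesics from $A$ to $p$ and
satisfies
\begin{equation}\label{eq:contraction}
 (e_t)_\#\pi\le\frac{C_\tau}{m(A)}\,m\qquad\text{for }0\le t\le\tau.
\end{equation}
This property and local doubling follow from Ohta's measure contraction property
$MCP(K,N)$ \cite{Oh}, and hence from $CD(K,N)$ by \cite{Ra}. The proof below uses
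the averaging that underlies the segment inequality of Cheeger and Colding
\cite{CC}.

\begin{proposition}\label{prop:MCP}
 If $m$ is locally doubling and has the property \eqref{eq:contraction}, then
 \eqref{eq:equal} holds for every Lipschitz function $f$.
\end{proposition}

\begin{proof}
 Let $f$ be $L$-Lipschitz and let $x$ be a Lebesgue point of $G=|\nabla_g^+f|\le L$.
 Choose $p_n\to x$ such that, with $r_n=d(x,p_n)$, we have
 $|f(p_n)-f(x)|/r_n\to|\nabla f|(x)$. Fix $\epsilon\in(0,1)$ and let $\pi_n$ be
 given by \eqref{eq:contraction} for $p_n$, $A=B(x,\epsilon r_n)$ and
 $\tau=1-\epsilon$. Since $G$ is an upper gradient along geodesics,
 \[
  \frac{|f(p_n)-f(x)|}{r_n}\le L\epsilon+(1+\epsilon)\Big(L\epsilon+
  \int_0^{1-\epsilon}\!\!\int G(\gamma_t)\,d\pi_n(\gamma)\,dt\Big).
 \]
 The geodesics involved stay in $B(x,3r_n)$, so the double integral is at most
 \[
  G(x)+\frac{C_{1-\epsilon}}{m(B(x,\epsilon r_n))}\int_{B(x,3r_n)}|G-G(x)|\,dm.
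 \]
 By doubling this tends to $G(x)$. Letting $\epsilon\downarrow0$ we obtain
 $|\nabla f|(x)\le G(x)$.
\end{proof}

\section{Generic conformal metrics}

In this section $k\ge2$ and $\|\cdot\|$ is an arbitrary norm on $\R^k$. We write
$|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar
product, and $\B$ for the open Euclidean unit ball. Balls are Euclidean balls.

\subsection{Basic properties of conformal metrics}

For a bounded lower semicontinuous function $\alpha\colon\R^k\to\R$ and a Lipschitz
curve $\gamma\colon[0,1]\to\R^k$ put
\[
 L_\alpha(\gamma)=\int_0^1e^{\alpha(\gamma_t)}\|\dot\gamma_t\|\,dt,\qquad
 d_\alpha(x,z)=\inf\{L_\alpha(\gamma):\gamma_0=x,\ \gamma_1=z\}.
\]
A curve attaining the infimum will be called an \emph{$\alpha$-minimizer}, and we
parametrize it with constant $\|\cdot\|$-speed. Since $\alpha$ is an increasing
limit of bounded continuous functions, $L_\alpha$ is lower semicontinuous under
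uniform convergence. So any two points are joined by an $\alpha$-minimizer.

We are interested in $\alpha$ in the Banach space $C_b(\R^k)$, and discontinuous
$\alpha$ will only be a tool. For $\alpha\in C_b(\R^k)$ we have
$d_\alpha(y,z)/\|y-z\|\to e^{\alpha(x)}$ as $y,z\to x$. Therefore $L_\alpha$ is the
length induced by $d_\alpha$, and the geodesics of $d_\alpha$ are the
$\alpha$-minimizers up to parametrization. Moreover $(\R^k,d_\alpha,\LL^k)$ is a
geodesic PI space, all of whose tangents are isometric to $(\R^k,\|\cdot\|)$. The
identity is a chart, and $\Lambda_x=e^{-\alpha(x)}\Lambda$. We say that a property
holds for \emph{generic} $\alpha$ if it holds on a residual subset of $C_b(\R^k)$.

Let $C\subset\R^k$ be a closed cone with vertex $0$. For $p\in\R^k$ and $r>0$ set
\begin{align*}
 Y_p(\alpha)&=\{x:\text{ some $\alpha$-minimizer from $x$ to $p$ is contained in }x+C\},\\
 Z_r(\alpha)&=\{x:\ x\in Y_p(\alpha)\text{ for some $p$ with }\|p-x\|=r\}.
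\end{align*}
Let $V\ne\{0\}$ be a linear subspace of $\R^k$, and let $\sigma_y$ be the Lebesgue
measure of dimension $\dim V$ on the disc $y+(V\cap\overline\B)$.

\begin{lemma}\label{lem:usc}
 Let $\alpha_j$ and $\alpha$ be bounded and lower semicontinuous, and suppose that
 $\alpha_j\to\alpha$ either uniformly or increasingly. If $x_j\in Y_p(\alpha_j)$
 and $x_j\to x$, then $x\in Y_p(\alpha)$. If $y_j\to y$, then
 \[
  \limsup_{j\to\infty}\sigma_{y_j}(Y_p(\alpha_j))\le\sigma_y(Y_p(\alpha)).
 \]
 The same holds with $Z_r$ in place of $Y_p$. In particular these sets are closed.
\end{lemma}

\begin{proof}
 A sequence of $\alpha_j$-minimizers $\gamma^j$ with bounded endpoints is
 equi-Lipschitz, so a subsequence converges uniformly to a curve $\gamma$. For both
 kinds of convergence,
 \[
  L_\alpha(\gamma)\le\liminf_jL_{\alpha_j}(\gamma^j)
  =\liminf_jd_{\alpha_j}(\gamma^j_0,\gamma^j_1)\le d_\alpha(\gamma_0,\gamma_1).
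 \]
 In the increasing case, the first inequality follows from
 $L_{\alpha_i}(\gamma)\le\liminf_jL_{\alpha_j}(\gamma^j)$ and monotone convergence,
 and the last one from $d_{\alpha_j}\le d_\alpha$. As $C$ is closed, this proves
 the first claim. It shows that a point which lies in $Y_p(\alpha_j)-y_j$ for
 infinitely many $j$ lies in $Y_p(\alpha)-y$, so the second claim follows from
 Fatou's lemma for $\sigma_0$. The proof for $Z_r$ is identical.
\end{proof}

\subsection{Steering geodesics out of a cone}

We want to make the sets $Z_r$ negligible by a small change of $\alpha$. To do so
we first design a distance function and then read off the metric from it. Let
\[
 \OO=\{q\in(\R^k)^*\setminus\{0\}:\ F(q)\cap C=\emptyset\}.
\]
This set is open and invariant under multiplication by positive numbers. We will
use twice the following observation: if $\|\ell\|_*=1$, $t>0$ and
$\ell+t\eta\ne0$, then
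\begin{equation}\label{eq:tilt}
 \eta(v')\ge\eta(v)\qquad\text{for all }v\in F(\ell),\ v'\in F(\ell+t\eta).
\end{equation}
Indeed, $1+t\eta(v')\ge(\ell+t\eta)(v')\ge(\ell+t\eta)(v)=1+t\eta(v)$.

\begin{definition}\label{def:avoid}
 The cone $C$ is \emph{avoidable along $V$} if there is $\theta\in(0,1)$ with the
 following property. For every unit covector $\ell$ and every $\epsilon>0$ there is
 $h\in C^1(\R^k)$ such that
 \begin{itemize}
  \item[(a)] $\big|\log\|Dh\|_*\big|<\epsilon$ on $\overline\B$;
  \item[(b)] $h<\ell$ on $\partial\B$;
  \item[(c)] $\sigma_0(\{x\in\B:\ h(x)>\ell(x),\ Dh(x)\in\OO\})>\theta\,\sigma_0(\B)$.
 \end{itemize}
\end{definition}

In the next two lemmas $h$ has the form
\begin{equation}\label{eq:h}
 h(x)=\ell(x)+\psi(x)+\kappa\big(\tfrac12-|x|^2\big),\qquad\sup|\psi|<\kappa/4,
\end{equation}
with $\kappa>0$ small. Then (b) holds, and $h>\ell$ on $\frac12\B$.

\begin{lemma}\label{lem:laminate}
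 Let $\omega$ be a covector and let $a>[\Lambda(\omega)]^+$. Then the cone
 $C=\{v:\omega(v)\ge a\|v\|\}$ is avoidable along $\R^k$.
\end{lemma}

\begin{proof}
 Put $\delta=(a-\Lambda(\omega))/2$. If $\ell_1\in\Ext$, then some $v\in F(\ell_1)$
 has $\omega(v)\le\Lambda(\omega)$. If $\|\eta+\omega\|_*<\delta$ and $t>0$, then
 \eqref{eq:tilt} gives $\omega(v')<\omega(v)+2\delta\le a$ for all
 $v'\in F(\ell_1+t\eta)$. Hence $\ell_1+t\eta\in\OO$, provided it is nonzero. Let
 $W$ be the set of $x\in\frac12\B$ for which $-\langle x,\cdot\rangle$ is a
 positive multiple of such an $\eta$. It is open and nonempty.

 Let $\ell$ be a unit covector. If $\ell\in\Ext$, take $\psi=0$ in \eqref{eq:h}.
 For small $\kappa$, (a) holds and $Dh\in\OO$ on $W$. If $\ell\notin\Ext$,
 Carath\'eodory's theorem gives
 \[
  \ell=\lambda\ell_1+(1-\lambda)\ell_2,\qquad\ell_1\in\Ext,\quad\|\ell_2\|_*\le1,
  \quad\tfrac1{k+1}\le\lambda<1.
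 \]
 Since $\|\ell\|_*=1$, the whole segment $[\ell_1,\ell_2]$ consists of unit
 covectors. Choose a smooth $1$-periodic function $\zeta$ with
 $-\lambda\le\zeta'\le1-\lambda$ such that $\zeta'=1-\lambda$ on an interval of
 length $\lambda/2$. Put
 \[
  \psi(x)=j^{-1}\zeta\big(j(\ell_1-\ell_2)(x)\big).
 \]
 Then $\ell+D\psi\in[\ell_1,\ell_2]$ everywhere, so (a) holds if $\kappa$ is small,
 independently of $j$. On $W_j=W\cap\{\ell+D\psi=\ell_1\}$ we have $Dh\in\OO$, and
 $\liminf_j\LL^k(W_j)\ge\frac\lambda2\LL^k(W)$. For large $j$ we thus have
 $\sup|\psi|<\kappa/4$, and (c) holds with
 $\theta=\LL^k(W)/(3(k+1)\LL^k(\B))$.
\end{proof}

Along a line we have more freedom, because the gradient can be turned slowly as we
approach the line.

\begin{lemma}\label{lem:line}
 Suppose that the unit sphere of $\|\cdot\|$ contains a nondegenerate segment
 $[v_0,v_1]$ with midpoint $e$, and let $x^\perp$ denote the orthogonal projection
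 of $x$ to $e^\perp$. If $M$ is large, then the cone
 $C=\{v:\langle v,e\rangle\ge M|v^\perp|\}$ is avoidable along $\R e$.
\end{lemma}

\begin{proof}
 Let $\Pi$ be the plane spanned by $v_0$ and $v_1$. Take $M$ so large that every
 $v\in C$ with $\|v\|=1$ satisfies $\|v-e\|\le1/2$, and lies in the open segment
 $(v_0,v_1)$ if it lies in $\Pi$. Note that a unit covector which attains its norm
 on this open segment has value $1$ at $e$.

 Let $\ell$ be a unit covector. If $\ell\in\OO$, we take $\psi=0$ and $\kappa$
 small. Otherwise $\lambda:=\ell(e)\ge1/2$. We claim that $\ell$ can be joined by a
 path in
 \[
  S=\{q:\ \|q\|_*=1,\ q(e)=\lambda\}
 \]
 to a covector $\ell'$ with $F(\ell')\not\subset C$. If $\lambda=1$ we take
 $\ell'=\ell$, since $v_0\in F(\ell)\setminus C$. Let $\lambda<1$. As $F(\ell)$
 meets $C$ but not $(v_0,v_1)$, we have $k\ge3$. So $S$, being the boundary of a
 convex body of dimension $k-1\ge2$, is path connected. Choose a functional of norm
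 one on $\Pi$ with value $\lambda$ at $e$, and extend it to $\ell'\in S$ by the
 Hahn--Banach theorem. Then $F(\ell')$ contains a point of
 $\Pi\setminus(v_0,v_1)$, which is not in $C$. The claim follows.

 Take $v\in F(\ell')\setminus C$. As $C$ is a closed convex cone, there is a
 covector $\eta$ with $\eta(v)>0$ and $\eta\le0$ on $C$. By \eqref{eq:tilt},
 $\ell'+t\eta\in\OO$ for small $t>0$. Rescaling, we find covectors in $\OO$
 arbitrarily close to $\ell'$ with value $\lambda$ at $e$. So for any $\delta>0$
 there are $q_0=\ell,q_1,\dots,q_{n-1}\in S$ and $q_n\in\OO$ with
 $q_n(e)=\lambda$ and $\|q_i-q_{i-1}\|_*\le\delta$ for all $i$.

 Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
 $[2,\infty)$. For $s>0$ put
 \[
  \psi(x)=\sum_{i=1}^n\chi\big(2^i|x^\perp|/s\big)\,(q_i-q_{i-1})(x).
 \]
 We have $(q_i-q_{i-1})(x)=(q_i-q_{i-1})(x^\perp)$. The $i$-th cut-off varies only
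 where $2^{-i}s\le|x^\perp|\le2^{1-i}s$. In that region
 $\|\ell+D\psi-q_{i-1}\|_*\le c\delta$, with $c$ depending only on $\chi$ and the
 norm. Outside these regions $\ell+D\psi$ equals $q_0$ or $q_n$, and on $\R e$ it
 equals $q_n$. Choose first $\delta$ and then $\kappa$ so small that (a) holds and
 $Dh\in\OO$ on $\B\cap\R e$. Finally choose $s$ so small that
 $\sup|\psi|<\kappa/4$. Then (c) holds with $\theta=1/3$.
\end{proof}

We first deal with geodesics to a fixed target. The proof uses the points of
continuity of a semicontinuous functional, as in the Baire category method for
differential inclusions \cite{DM,Ki}.

\begin{proposition}\label{prop:one}
 Let $C$ be avoidable along $V$ and let $p\in\R^k$. Let $\Gamma$ be a finite union
 of compact segments, and let $\beta$ be a negative multiple of its characteristic
 function. Then $\sigma_y(Y_p(\alpha+\beta))=0$ for a residual set of pairs
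 $(\alpha,y)\in C_b(\R^k)\times\R^k$.
\end{proposition}

\begin{proof}
 By Lemma~\ref{lem:usc} the function $\Psi(\alpha,y)=\sigma_y(Y_p(\alpha+\beta))$
 is upper semicontinuous, so its points of continuity form a residual set. Let
 $(\alpha,y_0)$ be one of them and suppose that $\Psi(\alpha,y_0)>0$.

 Put $u=-d_{\alpha+\beta}(\cdot,p)$. Let $N$ be the union of $\Gamma\cup\{p\}$ and
 the set where $u$ is not differentiable. It is Lebesgue null, so by Fubini's
 theorem there are points $y$ arbitrarily close to $y_0$ with $\sigma_y(N)=0$. We
 will show that for such $y$ with $\Psi(\alpha,y)>0$, and for all small
 $\epsilon>0$, there is $\alpha'\in C_b(\R^k)$ with
 \begin{equation}\label{eq:drop}
  \sup|\alpha'-\alpha|\le2\epsilon,\qquad\Psi(\alpha',y)<(1-\theta/4)\Psi(\alpha,y).
 \end{equation}
 This contradicts the continuity of $\Psi$ at $(\alpha,y_0)$.

 Write $\sigma=\sigma_y$, and choose an open set $U\supset Y_p(\alpha+\beta)$ with
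 $\sigma(U)\le(1+\theta/4)\Psi(\alpha,y)$. By Lemma~\ref{lem:usc} and the
 compactness of $\spt\sigma$, for small $\epsilon$ we have
 \begin{equation}\label{eq:inU}
  Y_p(\tilde\alpha+\beta)\cap\spt\sigma\subset U
 \end{equation}
 for every lower semicontinuous $\tilde\alpha$ with
 $\sup|\tilde\alpha-\alpha|\le2\epsilon$.

 \emph{The new distance function.} Let $x_0\in U\setminus N$ lie in the relative
 interior of $\spt\sigma$. The function $u$ is $1$-Lipschitz for
 $d_{\alpha+\beta}$ and grows at unit rate along a minimizer from $x_0$ to $p$.
 Hence $Du(x_0)=e^{\alpha(x_0)}\ell$ with $\|\ell\|_*=1$. Take $h$ from
 Definition~\ref{def:avoid}, and on the closure of $B=B(x_0,r)$ define
 \[
  w(x)=u(x_0)+re^{\alpha(x_0)}h\Big(\frac{x-x_0}r\Big).
 \]
 Since $u$ is differentiable at $x_0$ and $\alpha$ is continuous, for all small $r$
 we have $\overline B\subset U\setminus(\Gamma\cup\{p\})$ and
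 \begin{gather*}
  \big|\log\|Dw\|_*-\alpha\big|\le2\epsilon\ \text{ on }\overline B,\qquad
  w<u\ \text{ on }\partial B,\\
  \sigma(\{x\in B:\ w(x)>u(x),\ Dw(x)\in\OO\})\ge\theta\sigma(B).
 \end{gather*}
 By Vitali's covering theorem we can select finitely many such balls, with disjoint
 closures and total measure at least $\sigma(U)/2$. We regard $w$ as a function on
 their union and put
 \[
  \Omega=\{w>u\},\qquad A=\{x\in\Omega:Dw(x)\in\OO\}.
 \]
 Then $\sigma(A)\ge\theta\sigma(U)/2$, the set $\overline\Omega$ lies in the union
 of the open balls, and $w=u$ on $\partial\Omega$. Define $\tilde u=w$ on $\Omega$
 and $\tilde u=u$ elsewhere, and
 \[
  \tilde\alpha=\begin{cases}
   \log\|Dw\|_*&\text{on }\Omega,\\
   \min\{\alpha,\log\|Dw\|_*\}&\text{on }\partial\Omega,\\
   \alpha&\text{outside }\overline\Omega.
  \end{cases}
 \]
 The function $\tilde u$ is Lipschitz, $\tilde\alpha$ is lower semicontinuous, and
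 $\sup|\tilde\alpha-\alpha|\le2\epsilon$. Writing
 $\tilde d=d_{\tilde\alpha+\beta}$, we claim that
 \begin{equation}\label{eq:isdist}
  \tilde u=-\tilde d(\cdot,p).
 \end{equation}

 \emph{Proof of \eqref{eq:isdist}.} Let $\gamma$ be a Lipschitz curve. The
 derivative of $\tilde u\circ\gamma$ equals that of $u\circ\gamma$ at almost all
 times when $\gamma\notin\Omega$, and equals that of $w\circ\gamma$ at almost all
 times when $\gamma\in\overline\Omega$. Hence
 $|(\tilde u\circ\gamma)'|\le e^{(\tilde\alpha+\beta)(\gamma)}\|\dot\gamma\|$ a.e.
 So $\tilde u$ is $1$-Lipschitz for $\tilde d$, and $\tilde u\ge-\tilde d(\cdot,p)$
 because $\tilde u(p)=0$.

 For the converse we check that
 \begin{equation}\label{eq:ascend}
  \limsup_{z\to x}\frac{\tilde u(z)-\tilde u(x)}{\tilde d(x,z)}\ge1
  \qquad\text{for every }x\ne p.
 \end{equation}
 If $x\notin\overline\Omega$, let $z$ move along an $(\alpha+\beta)$-minimizer from
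 $x$ to $p$. If $x\in\Omega$, let $z$ move along a segment with direction in
 $F(Dw(x))$. If $x\in\partial\Omega$, then
 \[
  \tilde d(x,z)\le\big(\max\{e^{\alpha(x)},\|Dw(x)\|_*\}+o(1)\big)\|z-x\|.
 \]
 Near such $x$ we have $\tilde u=\max\{u,w\}$, and $u(x)=w(x)$. So
 $(\tilde u(z)-\tilde u(x))/\|z-x\|$ is at least $e^{\alpha(x)}-o(1)$ along the
 minimizer and at least $\|Dw(x)\|_*-o(1)$ along the segment. The better of the two
 choices gives \eqref{eq:ascend}.

 Now fix $x$ and $\lambda\in(0,1)$. Since $\tilde u$ is bounded above, the function
 $\tilde u-\lambda\tilde d(x,\cdot)$ attains its maximum. By \eqref{eq:ascend} it
 can do so only at $p$. Therefore $\tilde u(x)\le-\lambda\tilde d(x,p)$, and letting
 $\lambda\uparrow1$ proves \eqref{eq:isdist}.

 \emph{Conclusion.} Let $\gamma$ be an $(\tilde\alpha+\beta)$-minimizer from
 $x\in A$ to $p$. By \eqref{eq:isdist}, for small $t>0$ the difference
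 $w(\gamma_t)-w(x)$ equals the $(\tilde\alpha+\beta)$-length of $\gamma|_{[0,t]}$.
 This length is at least $(\|Dw(x)\|_*-o(1))\|\gamma_t-x\|$. So every limit point
 of $(\gamma_t-x)/\|\gamma_t-x\|$ as $t\downarrow0$ lies in $F(Dw(x))$, which is
 disjoint from the closed cone $C$. Hence $A$ does not meet
 $Y_p(\tilde\alpha+\beta)$, and by \eqref{eq:inU}
 \[
  \sigma(Y_p(\tilde\alpha+\beta))\le(1-\theta/2)\sigma(U)<(1-\theta/4)\Psi(\alpha,y).
 \]
 Finally, take continuous functions $\alpha_j\uparrow\tilde\alpha$ with
 $\alpha_j\ge\alpha-2\epsilon$. By Lemma~\ref{lem:usc}, $\alpha'=\alpha_j$
 satisfies \eqref{eq:drop} for large $j$.
\end{proof}

The supremum in \eqref{eq:slope} involves uncountably many targets. We reduce them
to countably many by making a network of segments slightly cheaper than its
surroundings, so that every geodesic of definite length has to use it. Networks of
short cuts are a familiar way of altering a length metric; compare
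\cite[Example~3.5]{AR} and \cite{BBF}.

\begin{proposition}\label{prop:all}
 Let $C$ be avoidable along $V$. For generic $\alpha$ there is a dense set of
 $y\in\R^k$ such that, for $\sigma_y$-a.e. $x$, every nonconstant
 $d_\alpha$-geodesic starting from $x$ is outside $x+C$ at arbitrarily small
 positive times.
\end{proposition}

\begin{proof}
 A point $x$ at which the conclusion fails belongs to $Z_{1/n}(\alpha)$ for some
 $n\in\N$. By the Kuratowski--Ulam theorem it is therefore enough to show that, for
 all $r,\delta>0$, the set
 \[
  \mathcal G=\{(\alpha,y)\in C_b(\R^k)\times\R^k:\ \sigma_y(Z_r(\alpha))<\delta\}
 \]
 is open and dense. It is open by Lemma~\ref{lem:usc}.

 Fix $(\alpha,y)$ and $\epsilon\in(0,1)$. Call a pair $(x,z)$ \emph{relevant} if
 $|x-y|\le2$ and $\|x-z\|=r$. Take a finite $\rho$-net in a ball containing both
 points of every relevant pair. Join any two points of the net by a polygonal curve
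 whose $L_\alpha$-length exceeds their $d_\alpha$-distance by at most $\rho$. Let
 $\Gamma$ be the union of these curves, and let $\beta=-\epsilon$ on $\Gamma$ and
 $\beta=0$ elsewhere. For relevant pairs
 $d_{\alpha+\beta}(x,z)\le e^{-\epsilon}d_\alpha(x,z)+O(\rho)$, and $d_\alpha(x,z)$
 is bounded away from zero. So we can fix $\rho$ such that
 \begin{equation}\label{eq:gain}
  d_{\alpha+\beta}(x,z)<e^{-\epsilon/2}d_\alpha(x,z)\qquad\text{for all relevant pairs.}
 \end{equation}
 Write $\Gamma$ as a finite union of segments that meet only at endpoints, and let
 $P$ be a countable dense subset of $\Gamma$. By Proposition~\ref{prop:one} there
 is $(\alpha',y')$ with $\sup|\alpha'-\alpha|<\epsilon/4$, $|y'-y|<\epsilon$ and
 \begin{equation}\label{eq:hubs}
  \sigma_{y'}(Y_p(\alpha'+\beta))=0\qquad\text{for all }p\in P.
 \end{equation}

 Let $\gamma$ be an $(\alpha'+\beta)$-minimizer joining a relevant pair $(x,z)$. We
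 claim that $\gamma$ meets $P$. By \eqref{eq:gain},
 \[
  L_{\alpha'+\beta}(\gamma)\le e^{\epsilon/4}d_{\alpha+\beta}(x,z)
  <e^{-\epsilon/4}d_\alpha(x,z)\le L_{\alpha'}(\gamma),
 \]
 so the closed set $T=\gamma^{-1}(\Gamma)$ has positive measure. Since $\gamma$ is
 injective, $T$ has a density point $t_0\in(0,1)$ such that $\gamma_{t_0}$ is
 interior to one of the segments, say $I$. Take a ball around $\gamma_{t_0}$ which
 meets no other segment and on which the oscillation of $\alpha'$ is less than
 $\epsilon$. An arc in this ball which meets $\Gamma$ exactly at its two endpoints
 is strictly longer, for $L_{\alpha'+\beta}$, than the part of $I$ between them. So
 no component of $[0,1]\setminus T$ lies in a small neighbourhood of $t_0$. As
 $t_0$ is a density point, $T$ contains an interval around $t_0$. Thus $\gamma$
 covers a nondegenerate subsegment of $I$, and the claim follows.

 Consequently $Z_r(\alpha'+\beta)\cap\spt\sigma_{y'}$ is contained in
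 $\bigcup_{p\in P}Y_p(\alpha'+\beta)$, and it is $\sigma_{y'}$-null by
 \eqref{eq:hubs}. Take continuous functions $\alpha_j\uparrow\alpha'+\beta$ with
 $\alpha_j\ge\alpha'-\epsilon$. Then $\sup|\alpha_j-\alpha|<2\epsilon$, and
 $(\alpha_j,y')\in\mathcal G$ for large $j$ by Lemma~\ref{lem:usc}.
\end{proof}

\subsection{Slopes in generic metrics}

We can now compute the slope along geodesics.

\begin{theorem}\label{thm:generic}
 Let $\|\cdot\|$ be any norm on $\R^k$, $k\ge2$. For generic $\alpha\in C_b(\R^k)$
 the following hold in $(\R^k,d_\alpha)$.
 \begin{itemize}
  \item[(a)] For every Lipschitz function $f$ and $\LL^k$-a.e. $x$,
  \[
   |\nabla_g^+f|(x)=e^{-\alpha(x)}[\Lambda(Df(x))]^+,\qquad
   |\nabla_c^+f|(x)=e^{-\alpha(x)}\|Df(x)\|_*.
  \]
  \item[(b)] If the norm is not strictly convex, then there is a Lipschitz function
  $f$ for which $|\nabla_g^+f|$ is not an upper gradient.
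 \end{itemize}
\end{theorem}

\begin{proof}
 (a) The second formula holds at every point of differentiability of $f$, as one
 sees by using segments. The inequality $\ge$ in the first formula is
 Theorem~\ref{thm:PI}.

 For the opposite inequality, apply Lemma~\ref{lem:laminate} and
 Proposition~\ref{prop:all} to all rational covectors $\omega$ and all rational
 $a>[\Lambda(\omega)]^+$. For generic $\alpha$ we obtain that, for a.e. $x$, every
 nonconstant geodesic $\gamma$ starting from $x$ satisfies
 \[
  \liminf_{s\downarrow0}\frac{\omega(\gamma_s-x)}{\|\gamma_s-x\|}\le[\Lambda(\omega)]^+
 \]
 for all rational $\omega$. Both sides are $1$-Lipschitz in $\omega$, so the
 inequality holds for all $\omega$. If $f$ is differentiable at $x$, we take
 $\omega=Df(x)$ and use $d_\alpha(\gamma_s,x)/\|\gamma_s-x\|\to e^{\alpha(x)}$.

 (b) Apply Proposition~\ref{prop:all} to the cone $C$ of Lemma~\ref{lem:line} and
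 $V=\R e$. For generic $\alpha$, let $y$ be one of the points it provides and put
 \[
  f(x)=\langle x-y,e\rangle-M|(x-y)^\perp|.
 \]
 If $x\in y+\R e$ and $z\notin x+C$, then $f(z)<f(x)$. Hence $|\nabla_g^+f|=0$ at
 $\sigma_y$-a.e. point of the segment $\spt\sigma_y$, while $f$ takes different
 values at its endpoints.
\end{proof}

\begin{corollary}\label{cor:class}
 Let $E$ be a normed space of finite dimension $k\ge2$.
 \begin{itemize}
  \item[(a)] Property \textup{(i)} holds for all Lipschitz functions on all
  geodesic PI spaces whose tangent norms are a.e. isometric to $E$ if and only if
  $E$ has enough small faces.
  \item[(b)] Property \textup{(ii)} holds for all Lipschitz functions on all
  doubling geodesic spaces whose tangents are all isometric to $E$ if and only if
  $E$ is strictly convex.
 \end{itemize}
\end{corollary}

\begin{proof}
 Sufficiency follows from Theorem~\ref{thm:PI} in (a), and from Lemma~\ref{lem:inb}
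 and Theorem~\ref{thm:ug} in (b). Necessity follows from Theorem~\ref{thm:generic}.
\end{proof}

The counterexamples are bi-Lipschitz to a normed space with constant as close to
$1$ as we wish, and they have the same tangents as that space. In the normed space
itself both properties hold, since straight lines are geodesics. A norm that is
smooth but not strictly convex gives PI spaces in which (i) holds and (ii) fails,
so the implication noted in \cite{AR} cannot be reversed.

Under a lower Ricci curvature bound, (i) holds for all tangent norms by
Proposition~\ref{prop:MCP}. Its proof gives no information on a fixed curve, and we
do not know the answer to the following question.

\begin{question}
 Is $|\nabla_g^+f|$ an upper gradient of every Lipschitz function $f$ in every
 $CD(K,N)$ space with $N<\infty$?
\end{question}

\section{Slopes of Kantorovich potentials}

Let $X$ be bounded and let $\mu,\nu$ be Borel probability measures on $X$. An
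\emph{optimal geodesic plan} is a probability measure $\pi$ on $\Geo(X)$ which
minimizes $\int d^2(\gamma_0,\gamma_1)\,d\pi$ subject to $(e_0)_\#\pi=\mu$ and
$(e_1)_\#\pi=\nu$. All we use about a Kantorovich potential $\varphi$ relative to
$\pi$ is that it is Lipschitz and that, for $\pi$-a.e. $\gamma$,
\begin{equation}\label{eq:Kant}
 \varphi(z)-\varphi(\gamma_0)\le\tfrac12d^2(z,\gamma_1)-\tfrac12d^2(\gamma_0,\gamma_1)
 \qquad\text{for all }z\in X;
\end{equation}
see \cite[Section~4]{AR}. If the tangent norm at $x$ is strictly convex, we write
$\nabla\varphi(x)$ for the unique vector $v$ with $\|v\|_x=\|D\varphi(x)\|_{*,x}$
and $D\varphi(x)(v)=\|v\|_x^2$.

\begin{theorem}\label{thm:Brenier}
 Let $(X,d,m)$ be bounded. Assume either that it is a PI space in which almost
 every tangent norm has enough small faces, or that it satisfies the hypotheses of
 Proposition~\ref{prop:MCP}. Let $\mu\ll m$, let $\nu$ be arbitrary, and let $\pi$
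 and $\varphi$ be as above. Then
 \begin{equation}\label{eq:metricBrenier}
  |\nabla_g^+\varphi|(\gamma_0)=d(\gamma_0,\gamma_1)\qquad\text{for $\pi$-a.e. }\gamma.
 \end{equation}
 If $X$ is a PI space and almost every tangent norm is strictly convex, then for
 every Lipschitz function $f$ we also have
 \begin{equation}\label{eq:velocity}
  \lim_{t\downarrow0}\frac{f(\gamma_t)-f(\gamma_0)}t
  =-Df(\gamma_0)\big(\nabla\varphi(\gamma_0)\big)\qquad\text{for $\pi$-a.e. }\gamma.
 \end{equation}
\end{theorem}

\begin{proof}
 Put $x=\gamma_0$ and $l=d(\gamma_0,\gamma_1)$. Letting $z\to x$ in \eqref{eq:Kant}
 gives $|\nabla_g^+\varphi|(x)\le l$. Taking $z=\gamma_t$ gives
 \begin{equation}\label{eq:descent}
  \varphi(x)-\varphi(\gamma_t)\ge(t-t^2/2)\,l^2,
 \end{equation}
 and so $l\le|\nabla\varphi|(x)$. Since $\mu\ll m$, \eqref{eq:metricBrenier}
 follows from \eqref{eq:equal}.

 In the strictly convex case, let $x$ lie in a chart $(U,\Phi)$ and let $v$ be a
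 limit point of $(\Phi(\gamma_t)-\Phi(x))/t$ as $t\downarrow0$. Then
 $\|v\|_x\le l=\|D\varphi(x)\|_{*,x}$, and $-D\varphi(x)(v)\ge l^2$ by
 \eqref{eq:descent}. Hence $v=-\nabla\varphi(x)$. This gives \eqref{eq:velocity}
 whenever $f$ is differentiable at $x$.
\end{proof}

The identity \eqref{eq:metricBrenier} was proved in \cite[Proposition~4.2]{AR},
following Ambrosio, Gigli and Savar\'e \cite{AGS}, under the assumption that the
measures $(e_t)_\#\pi$ are absolutely continuous with bounded entropy for small
$t$. Formula \eqref{eq:velocity} is a pointwise form of the equality of horizontal
and vertical derivatives, which Gigli \cite{Gi} established in integrated form for
plans with bounded compression. Theorem~\ref{thm:Brenier} assumes more on the space
than these results do, but it applies to every optimal plan with $\mu\ll m$, even
if $(e_t)_\#\pi$ is singular for all $t>0$.

\end{document}
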